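# A short proof that the e-BY procedure is admissible

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analyst holds confidence intervals (CIs) for $K$ parameters and picks a subset $S$ of them after seeing the data. The e-BY procedure of Xu, Wang and Ramdas reports the picked intervals at confidence level $1-\delta|S|/K$. Those authors proved that, for intervals obtained by inverting e-values, e-BY keeps the false coverage rate (FCR) at most $\delta$ and is admissible. Their FCR bound takes a few lines, but admissibility takes several pages. We give a short, self-contained proof of the whole theorem. For any strict improvement of e-BY, we write down an experiment with $K+2$ outcomes, compute its FCR exactly, and find that it exceeds $\delta$. The same experiment characterizes the valid procedures that dominate e-BY. We also show that neither of the theorem's two technical restrictions can be dropped.

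## 1 Introduction

An interval that is reported because it looks interesting no longer has its nominal coverage. A geneticist who measures $K$ effects and publishes only the largest estimates, for instance, tends to publish the intervals that overshoot. Benjamini and Yekutieli (2005) proposed controlling the expected fraction of published intervals that miss their targets.

Formally, the data $\mathbf X=(X_1,\dots,X_K)$ have an unknown law $P^*$ in a model $\mathcal P$. For $i\in[K]=\{1,\dots,K\}$, a functional $\vartheta_i:\mathcal P\to\Theta_i$ defines the target $\theta_i^*=\vartheta_i(P^*)$. The analyst chooses a data-dependent set $\mathcal S\subseteq[K]$ and reports a set $R_i\subseteq\Theta_i$ for each $i\in\mathcal S$. The *false coverage proportion* and *false coverage rate* are

$$
\mathrm{FCP}=\frac{\#\{i\in\mathcal S:\theta_i^*\notin R_i\}}{\max(|\mathcal S|,1)},\qquad \mathrm{FCR}=\mathbb E_{P^*}[\mathrm{FCP}].
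$$

The FCR is considered only when the FCP is measurable. Throughout, we fix $K\ge1$, nonempty sets $\Theta_1,\dots,\Theta_K$ and $\delta\in(0,1)$, and we write

$$q=\delta/K .$$

**E-confidence intervals.** A function $e:\Theta_i\to[0,\infty]$ defines the nested sets

$$
C^e(\alpha)=\{\theta\in\Theta_i: e(\theta)<1/\alpha\},\qquad \alpha\in[0,1],
$$

where $1/0=\infty$.

**Definition 1.** A *family of e-values* for $\vartheta_i$ is a collection $E_i=\{E_i(\theta)\}_{\theta\in\Theta_i}$ of $[0,\infty]$-valued statistics with $\mathbb E_P[E_i(\vartheta_i(P))]\le1$ for all $P\in\mathcal P$. Its *e-confidence interval* (e-CI) is $C^{E_i}$.

**Our contributions.** Xu, Wang and Ramdas (2024), henceforth XWR, showed that e-BY is an admissible procedure with FCR level $\delta$. We reprove this theorem (Theorem 2) under the same hypotheses, without using any of their lemmas or any other cited result.

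The theorem has two halves. The FCR bound already has an essentially minimal proof, which also appears in Ramdas and Wang (2025, Theorem 13.7). We only condense that argument and claim nothing new for it. Our simplification concerns admissibility, for which the only proof we know is in XWR's Appendix A.4. It differs from that proof in three ways.

- **D1.** *Singleton selections separate the coordinates.* XWR randomize between a set and its complement, which forces them to tune many e-values to a common threshold. We add outcomes that select one index each, so that each e-value can be given mean one on its own.
- **D2.** *The experiment treats all selected coordinates alike.* The coordinate at which e-BY is supposedly improved needs no special e-value. It is used only to make one sum small.
- **D3.** *The FCR is computed exactly.* One identity replaces three probability estimates and a limit.

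| | XWR, Appendix A.4 | This paper |
|---|---|---|
| Auxiliary randomness | two coupled variables, built from a uniform and a Bernoulli | one variable with $K+2$ values |
| Checking the e-values | three constructions, one with a case analysis | one line |
| Computing the FCR | three estimates, then $\epsilon\downarrow0$ | one identity |

*Table 1: The two proofs of admissibility.*

The general strategy is not ours. Vovk and Wang (2021, Proposition 4.1) prove admissibility of e-merging functions by placing an atom at the offending input while keeping all means equal to one. The argument closest to ours is that of Sun and Wang (2026, Theorem 4.1), for closed e-BH procedures under false discovery rate control. They give the offending input a small probability, restore the means with a second input, and obtain an identity of the same form as (3) below. Inputs with a single nonzero e-value also appear in their Proposition 3.4. What we add is that singleton selections make this strategy work for e-BY, and that they replace the whole of the original construction.

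**Outline.** Section 2 proves the FCR bound, and Section 3 gives an experiment that attains it. Section 4 perturbs that experiment to prove admissibility. The appendices contain by-products that the main proof does not need.

## 2 The e-BY procedure and its FCR bound

**Definition 2.** Given a selected set $S$ and e-CIs $C_1,\dots,C_K$, the *e-BY procedure* at level $\delta$ reports $C_i(q|S|)$ for $i\in S$, and $\emptyset$ for $i\notin S$.

**Theorem 1** (XWR, Section 3). *The e-BY procedure has $\mathrm{FCR}\le\delta$, whatever the selection rule and the dependence among the data.*

*Proof.* A selected parameter that is missed adds $1/|\mathcal S|$ to the FCP, and it is missed exactly when $1/|\mathcal S|\le qE_i(\theta_i^*)$. Hence

$$
\mathrm{FCP}\le q\sum_{i=1}^K E_i(\theta_i^*). \tag{1}
$$

The right side has expectation at most $qK=\delta$. ∎

The same counting underlies the e-BH procedure of Wang and Ramdas (2022).

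## 3 The FCR bound is attained

When one index is selected, e-BY is the Bonferroni correction, which is well known to be exact for disjoint error events.

**Proposition 1.** *There are e-values and a selection rule for which e-BY has $\mathrm{FCR}=\delta$.*

*Proof.* Add to the data a variable $Z$ that equals each $k\in[K]$ with probability $q$, and equals an idle symbol $\bot$ otherwise. Put $E_k(\theta)=\mathbf 1\{Z=k\}/q$ for all $\theta$; this has mean one. Select $\{k\}$ when $Z=k$, and nothing when $Z=\bot$. On $\{Z=k\}$, e-BY reports $\{\theta:1/q<1/q\}=\emptyset$. So $\mathrm{FCR}=Kq=\delta$. ∎

XWR's Section 4 shows that the bound is also approached in a sequential Brownian experiment. That is a separate result, which we do not revisit.

## 4 Admissibility of e-BY

### 4.1 Reporting procedures and dominance

The following notions are those of XWR's Section 5. A realized e-CI is a map $C^e$, where $e$ is the realized family of e-values. Let $\mathrm{ECI}_K$ be the set of tuples $\mathbf C=(C_1,\dots,C_K)$ of such maps. Call $C_i$ *strictly decreasing* if $C_i(\alpha)\supsetneq C_i(\beta)$ whenever $\alpha<\beta$.

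**Definition 3.** A *CI reporting procedure* $\Phi$ assigns to each $S\subseteq[K]$ and $\mathbf C\in\mathrm{ECI}_K$ sets $\Phi(S,\mathbf C)_i\subseteq\Theta_i$, $i\in[K]$, such that

- (a) $\Phi(S,\mathbf C)_i=\emptyset$ for $i\notin S$;
- (b) $\Phi(S,\mathbf C)$ depends on $\mathbf C$ only through $(C_i)_{i\in S}$.

It has *FCR level $\delta$* if reporting $\Phi(\mathcal S,(C^{E_1},\dots,C^{E_K}))$ gives $\mathrm{FCR}\le\delta$ in every experiment. An experiment consists of a model with its functionals, a true law, families of e-values and a selection rule.

**Definition 4.** $\Phi$ *dominates* $\Phi'$ if $\Phi(S,\mathbf C)_i\subseteq\Phi'(S,\mathbf C)_i$ for all $S$, $\mathbf C$ and $i\in S$. It *strictly dominates* $\Phi'$ if, in addition, one of these inclusions is proper at some $\mathbf C$ whose components are strictly decreasing. A procedure with FCR level $\delta$ is *admissible* if no CI reporting procedure with FCR level $\delta$ strictly dominates it.

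**Theorem 2** (XWR, Section 5). *For every $\delta\in(0,1)$, e-BY at level $\delta$ is a CI reporting procedure, has FCR level $\delta$, and is admissible.*

### 4.2 Proof of Theorem 2

By its definition e-BY satisfies (a) and (b), and by Theorem 1 it has FCR level $\delta$.

Let $\Phi$ strictly dominate e-BY. Fix $S$, an index $j\in S$ and strictly decreasing $C_i=C^{e_i}$ such that $\Phi(S,\mathbf C)_j\subsetneq C_j(1/r)$, where $r=1/(q|S|)$. We construct an experiment in which $\Phi$ has FCR greater than $\delta$.

**The true parameters.** Choose $\theta_j^*\in C_j(1/r)\setminus\Phi(S,\mathbf C)_j$, so that $\eta=r-e_j(\theta_j^*)$ is positive. For each other $i\in S$, strict decrease lets us choose

$$
\theta_i^*\in C_i\Big(\frac1{r+\eta/K}\Big)\setminus C_i\Big(\frac1r\Big).
$$

For $i\notin S$, choose any $\theta_i^*$. By dominance and the choice of $\theta_j^*$, the report $\Phi(S,\mathbf C)$ misses $\theta_i^*$ for every $i\in S$. Put $x_i=e_i(\theta_i^*)$ for $i\in S$, and $x_i=0$ otherwise. Then

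$$
\sum_{i=1}^K x_i\le (r-\eta)+(|S|-1)\Big(r+\frac\eta K\Big)<|S|r=\frac1q. \tag{2}
$$

**The experiment.** Let $p=q(1-\delta)$. A variable $Z$ determines the selection and the e-values as follows. Families not listed in a row are identically zero there.

| Value of $Z$ | Probability under $\boldsymbol\theta^*$ | Selected set | E-values |
|---|---|---|---|
| $0$ | $p$ | $S$ | $E_i=e_i$ for $i\in S$ |
| $k\in[K]$ | $q(1-px_k)$ | $\{k\}$ | $E_k\equiv1/q$ |
| $\bot$ | the remainder | $\emptyset$ | all zero |

This is a probability distribution, because $px_k\le qx_k<1$ by (2), and the first two rows have total mass at most $p+\delta\le1$.

For the model, take any data $\mathbf Y$ whose law determines $\boldsymbol\theta\in\prod_i\Theta_i$, with every $\boldsymbol\theta$ possible (point masses will do), and observe $X_i=(Y_i,Z)$. Let $Z$ be independent of $\mathbf Y$. It has the tabulated law if $\boldsymbol\theta=\boldsymbol\theta^*$, and it equals $\bot$ otherwise.

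Each $E_i$ is a family of e-values. It vanishes when $\boldsymbol\theta\ne\boldsymbol\theta^*$, and under $\boldsymbol\theta^*$,

$$
\mathbb E[E_i(\theta_i^*)]=px_i+q(1-px_i)\cdot\frac1q=1 .
$$

**The false coverage rate.** On $\{Z=0\}$, property (b) makes $\Phi$ report $\Phi(S,\mathbf C)$, which misses every selected parameter. On $\{Z=k\}$, e-BY reports $\emptyset$, and by dominance so does $\Phi$. Thus $\mathrm{FCP}=\mathbf 1\{Z\neq\bot\}$ under $\boldsymbol\theta^*$, and (2) gives

$$
\mathrm{FCR}=p+\sum_{k=1}^Kq(1-px_k)=\delta+p\Big(1-q\sum_{k=1}^Kx_k\Big)>\delta. \tag{3}
$$

So $\Phi$ does not have FCR level $\delta$. ∎

**Remark 1.** XWR also choose the model, and their e-values also have a parameter-dependent law: their variable $U_S$ has an atom at zero only under $\boldsymbol\theta^*$. Some such dependence is needed. Suppose that $E_j$ had the same law under all parameter values and produced the strictly decreasing $C_j$ with probability $\pi$. For each $\alpha\in(0,1)$, some $\theta$ lies outside $C_j(\alpha)$, so $1\ge\mathbb E[E_j(\theta)]\ge\pi/\alpha$. This forces $\pi=0$.

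**Remark 2.** Strict decrease was used only for $i\in S\setminus\{j\}$. So the proof also rules out improvements at inputs where $C_j$ and the unselected e-CIs are arbitrary.

## 5 Conclusion

Validity and admissibility of e-BY come from one piece of accounting. By (1), each unit of expected e-value produces at most $\delta/K$ of false coverage, and singleton selections achieve this rate exactly. A strict improvement of e-BY would exceed the rate at some input. Giving that input positive probability, and spending what remains of each e-value on a singleton, pushes the FCR above $\delta$.

## Appendix

Appendix A adapts the proof to weighted e-BY. Appendix B characterizes the valid procedures that dominate e-BY and examines the two restrictions in Theorem 2.

## A Admissibility with weights

Take weights $w_i\in(0,1/\delta)$ that sum to $K$, and put $q_i=w_i\delta/K$, so that $\sum_iq_i=\delta$. Weighted e-BY reports $C_i(q_i|S|)$ for $i\in S$. XWR note that their argument extends to this procedure, and ours does too.

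Validity follows from $\mathrm{FCP}\le\sum_iq_iE_i(\theta_i^*)$. For admissibility, choose $\theta_j^*\in C_j(q_j|S|)\setminus\Phi(S,\mathbf C)_j$ and put $\eta=1/|S|-q_jx_j>0$. For the other $i\in S$, strict decrease gives $\theta_i^*$ with

$$
1/|S|\le q_ix_i<1/|S|+\eta/K .
$$

Every selected parameter is then missed, and $\sum_iq_ix_i<1$. Use the table of Section 4.2 with $p=(1-\delta)\min_iq_i$, and with $q_k$ in place of $q$ for the outcome $k$. Each $E_i(\theta_i^*)$ again has mean one, and the FCR is $\delta+p(1-\sum_kq_kx_k)>\delta$.

## B When e-BY can be improved

The following criterion is an interval analogue of the constraints that define closed e-BH procedures (Xu et al., 2025; Sun and Wang, 2026).

**Proposition 2.** *Let the CI reporting procedure $\Phi$ dominate e-BY. Then $\Phi$ has FCR level $\delta$ if and only if*

$$
\frac{\#\{i\in S:\theta_i\notin\Phi(S,(C^{e_1},\dots,C^{e_K}))_i\}}{|S|}\le q\sum_{i\in S}e_i(\theta_i) \tag{4}
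$$

*for all nonempty $S$, all functions $e_i:\Theta_i\to[0,\infty]$ and all $\boldsymbol\theta\in\prod_i\Theta_i$.*

*Proof.* If (4) holds, then so does (1), and $\mathrm{FCR}\le\delta$.

Suppose (4) fails at $\boldsymbol\theta^*$, and let $f$ be its left side. Define $x_i$ as in Section 4.2. Then $q\sum_ix_i<f\le1$, so the experiment of that section is well defined. The only change is that the FCP on $\{Z=0\}$ equals $f$. Hence $\mathrm{FCR}=\delta+p(f-q\sum_ix_i)>\delta$. ∎

**A proposed improvement that fails.** XWR's Appendix D considers $K=2$ and $S=\{1,2\}$, with $C_1$ constantly equal to a set $A$ and $C_2=C^{e_2}$ strictly decreasing. They suggest, without proof, that at this one input the report $(A,C_2(\delta))$ can be shrunk to $(A,C_2(\delta+\epsilon))$ for small $\epsilon>0$.

If $A$ is nonempty, this fails for every $\epsilon\in(0,1-\delta]$. Let $e_1$ be $0$ on $A$ and $\infty$ elsewhere, so that $C^{e_1}=C_1$. Take $\theta_1\in A$ and $\theta_2\in C_2(\delta)\setminus C_2(\delta+\epsilon)$. The left side of (4) is $1/2$, and the right side is $\delta e_2(\theta_2)/2<1/2$.

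**Each restriction is needed.** XWR improve e-BY by giving up both property (b) and strict decrease. Giving up either one is enough.

**Proposition 3.** *Theorem 2 is false in general if (b) is removed from Definition 3. It is also false in general if strict decrease is removed from Definition 4.*

*Proof.* Let $K=2$ and $\delta=1/10$, so $q=1/20$. Let $\Theta_1=\Theta_2=\Theta$ be the set of rationals greater than $1$; countability makes the events below measurable. Write $I_b=\{\theta\in\Theta:\theta<b\}$.

Let $D$ be the e-CI of the identity function, which is strictly decreasing, and let $G$ be the e-CI of the constant function $2$. Each determines its e-values, because $C^e$ records whether $e(\theta)<y$ for every $y>1$. We change e-BY at a single input in two ways.

*Without (b).* At $(\{1\},(D,D))$, report $I_{19}$ instead of $I_{20}$. A miss here means $E_1(\theta_1^*)\ge19$, while $E_2(\theta_2^*)>1$. So $\mathrm{FCP}=1=q(19+1)$ satisfies (1).

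*Without strict decrease.* At $(\{1,2\},(D,G))$, report $(I_8,\Theta)$ instead of $(I_{10},\Theta)$. Property (b) is preserved, since both indices are selected. A miss here means $E_1(\theta_1^*)\ge8$, while $E_2(\theta_2^*)=2$. So $\mathrm{FCP}=1/2=q(8+2)$ satisfies (1).

In both cases (1) holds at every input, so the modified procedure has FCR level $\delta$. It strictly dominates e-BY under the relaxed definition. ∎
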